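\documentclass[10pt,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Above the Nyquist Rate, Roots of Unity Set the Noise Tolerance of Modulo Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much noise can be tolerated when a bandlimited signal of amplitude at most $A$ is recovered from its samples reduced modulo $\Delta$. Romanov and Ordentlich showed that, without noise, any rate above the Nyquist rate suffices for finite energy signals with controlled tails. We drop both assumptions and determine the noise tolerance up to constant factors, at every rate above the Nyquist rate. It equals $\Delta(\Delta/A)^{\alpha}$, where $\alpha$ is given explicitly by the way primitive roots of unity fall in the band. Below this level, a decoder that needs no unfolded samples recovers the signal up to an unavoidable periodic ambiguity. Above it, errors of order $A$ cannot be prevented. For decaying signals there is no ambiguity and the optimal exponent is strictly smaller. It equals $1/(F-1)$, where $F$ is the oversampling factor, for uniform and nonuniform sampling alike. The proofs combine a new prediction filter with the geometry of numbers.
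\end{abstract}

\section{Introduction}

A bounded signal $x(t)$ with spectrum in $[-W,W]$ is determined by its samples $x_n=x(nT_s)$ whenever
\[
\gamma:=WT_s<\tfrac12,
\]
and small errors in the samples cause small errors in the reconstruction. A modulo sampler keeps less. For $\Delta>0$, it replaces each sample $a$ by the number $[a]^*\in[-\frac\Delta2,\frac\Delta2)$ congruent to $a$ modulo $\Delta$. Romanov and Ordentlich~\cite{ro19} proved that $\gamma<\frac12$ is still enough for perfect recovery, however small $\Delta$ is, if $x$ has finite energy and a known tail bound. The tail bound supplies unfolded samples from which their decoder starts. The result needs exact measurements, and they point out that the decoder breaks down under quantization noise.

In this paper the signal is only assumed to satisfy $|x(t)|\le A$, and we observe
\begin{equation}\label{eq:model}
y_n=[x_n+u_n]^*,\qquad |u_n|\le\eta,
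\end{equation}
where the noise $\{u_n\}$ is otherwise arbitrary. We ask: \emph{for a given $\gamma<\frac12$, how large can $\eta$ be if the folding is to be undone?}

Some ambiguity is inevitable, since a bandlimited signal with samples in $\Delta\ZZ$ is invisible. These signals form a lattice of finite rank, which consists of constants when $\gamma<\frac16$. Our main result, Theorem~\ref{thm:bounded}, says that recovery up to this lattice is possible precisely until $\eta$ reaches the order of
\begin{equation}\label{eq:alpha}
\Delta\Big(\frac{\Delta}{A}\Big)^{\alpha},\qquad
\alpha=\max_{d:\ a_d<\varphi(d)}\ \frac{a_d}{\varphi(d)-a_d}.
\end{equation}
Here $\varphi$ is Euler's function, and $a_d$ is the number of reduced fractions $j/d$ in $[-\gamma,\gamma]$.

For signals that decay at infinity, including those of~\cite{ro19}, Theorem~\ref{thm:decay} shows that the optimal exponent is instead
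\begin{equation}\label{eq:beta}
\beta=\frac{2\gamma}{1-2\gamma}.
\end{equation}
This remains true on every separated sampling set of density $D>2W$, with $\gamma=W/D$. We will see that $\alpha>\beta$ for every $\gamma$.

\subsection{Related Work}

Bhandari, Krahmer and Raskar~\cite{bkr17,bkr21} introduced the problem and solved it by repeated differencing, with oversampling by a large constant factor. Bhandari and Krahmer~\cite{bk19} proved, independently of~\cite{ro19}, that finite energy signals are identifiable at any rate above the Nyquist rate.

A guarantee under bounded noise appears in~\cite{bkr21} and was sharpened by Yan et al.~\cite{yan25}, who require $(2\pi\gamma)^NA+2^N\eta<\Delta/2$ for some $N$. For large $A/\Delta$ this needs oversampling by more than $\pi$, and gives the exponent $1/\log_2\frac{1}{2\pi\gamma}$. At fourfold oversampling that is about $2.87$, whereas $\alpha=1$ and $\beta=\frac13$. As $\gamma\to0$, it decays like $1/\log\frac1\gamma$, whereas $\alpha$ is of order $\gamma\log\log\frac1\gamma$.

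The closest work is that of Romero and Shafkulovska~\cite{rs26}. They show that the inverse of uniform modulo sampling is discontinuous on the space of finite energy signals. They also show that an energy bound restores stability on any separated set of density above $2W$, with an unspecified constant. Their instability proofs use short lattice vectors and integer Chebyshev polynomials. We also use the geometry of numbers, and obtain the exact rate at which stability is lost. As a by-product, their instability theorem extends to nonuniform sampling.

For Gaussian inputs, the tradeoff between rate and distortion of modulo converters was analyzed by Ordentlich et al.~\cite{othsw18}, using both prediction and integer-forcing decoders. Our results for decaying signals are a worst-case counterpart. The description of the ambiguity in the noiseless case is essentially classical: by theorems of Szeg\H{o} and Helson, a finite-valued sequence with a spectral gap is periodic (see~\cite{bsw17}). Identifiability of periodic signals is treated in~\cite{zhang24}. To our knowledge, the threshold~\eqref{eq:alpha} and a decoder attaining it are new.

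\subsection{Recovery Through Integer Filtering}

Take $\Delta=1$. The predictor of~\cite{ro19} has real coefficients, so it can only be applied to samples that are already unfolded. A filter with integer coefficients commutes with reduction modulo $1$, and needs no starting point. Finite differences are of this kind, but they attenuate only a narrow band. We show that integer filters can trade in-band attenuation against noise gain with the same exponent $\beta$ as the best real predictors. Such a filter determines the unfolded samples up to an integer sequence whose period depends only on $\gamma$.

What is left is a question about periodic integer sequences. The Fourier coefficients of such a sequence at the primitive $d$th roots of unity are, up to scaling, conjugate algebraic integers. Unless they all vanish, their product is bounded below. The $a_d$ coefficients inside the band are at most of order $A$, and the others are at most of order $\eta$. Nonvanishing therefore requires $A^{a_d}\eta^{\varphi(d)-a_d}\gtrsim1$, which leads to~\eqref{eq:alpha}.

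The obstruction is real. For all integers $m\ge0$ and $n$,
\[
2(2+\sqrt3)^m\cos\tfrac{\pi n}{6}+2(2-\sqrt3)^m\cos\tfrac{5\pi n}{6}\in\ZZ .
\]
Thus a single tone of amplitude $A=2(2+\sqrt3)^m$, oversampled sixfold, looks exactly like the zero signal once noise of size $4/A$ is added.

\section{The recovery scheme}\label{sec:bounded}

\subsection{Setting and Notation}

Signals are real; for complex signals, treat the real and imaginary parts separately. We write $\sinc t=\sin(\pi t)/(\pi t)$.

\begin{definition}
The class $\cB_W(A)$ consists of the continuous functions $x$ with $\|x\|_\infty\le A$ whose distributional Fourier transform is supported in $[-W,W]$. The subclass $\cB^0_W(A)$ consists of those that tend to $0$ at $\pm\infty$.
\end{definition}

In the proofs we normalize $\Delta=1$, and also $T_s=1$ when the sampling is uniform. The amplitude bound is then $M=A/\Delta\ge1$. In this section, all constants depend only on $\gamma$.

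Let $(Sx)_n=x_{n-1}$. We identify a filter $c\in\ell^1(\ZZ)$ with $C(z)=\sum c_jz^j$. It acts as $C(S)$, and its frequency response is $C(e^{-2\pi if})$. Put $\|C\|_1=\sum|c_j|$. Let $\|C\|_\gamma$ be the infimum of $\|a\|_1$ over all filters $a$ with the same response as $c$ on $[-\gamma,\gamma]$. Both quantities are submultiplicative and shift invariant, and $\|C\|_\gamma\le\|C\|_1$. For $x\in\cB_\gamma(M)$ and $|u_n|\le\eta$,
\begin{equation}\label{eq:basic}
|(C(S)(x+u))_n|\le M\|C\|_\gamma+\eta\|C\|_1 .
\end{equation}
Indeed, a filter whose response vanishes on the band annihilates every bandlimited signal of finite energy. It then annihilates $x$, which is the bounded pointwise limit of $x((1-\epsilon)t)\sinc(2\gamma\epsilon t)$.

If $G$ is a $2\pi$-periodic Lipschitz function with Fourier coefficients $g_n$, and $\tau\ge1$, then Cauchy--Schwarz with weights $\tau^2+n^2$ gives
\begin{equation}\label{eq:cs}
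\Big(\sum|g_n|\Big)^2\le\frac{1+\pi}{\tau}\big(\tau^2\|G\|_\infty^2+\|G'\|_\infty^2\big).
\end{equation}

Call $e^{2\pi if}$, $|f|\le\frac12$, \emph{in-band} if $|f|\le\gamma$. Thus $a_d$ counts the in-band primitive $d$th roots of unity. A $q$-periodic sequence has the expansion $h_n=\sum_{\zeta^q=1}\hat h(\zeta)\zeta^n$, where $\hat h(\zeta)=\frac1q\sum_{n<q}h_n\zeta^{-n}$ and the sum starts at $n=0$.

\begin{definition}
Let $\cD=\{d\ge1:a_d=\varphi(d)\}$. The \emph{ambiguity lattice} $\cL$ consists of the periodic integer sequences whose expansions involve only roots of unity with orders in $\cD$.
\end{definition}

We identify each element of $\cL$ with the bandlimited trigonometric polynomial that interpolates it. Adding such a polynomial to $x$ does not change~\eqref{eq:model}.

\subsection{The general recipe}\label{sec:recipe}

Assume that we have a polynomial $Q\in\ZZ[z]$ with $Q(0)\ne0$, and a number $\sigma\in(0,1)$, such that
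\begin{equation}\label{eq:Q}
\|Q\|_\gamma\le\sigma,\qquad \|Q\|_1\le\sigma^{-\alpha}.
\end{equation}
Let $r=\deg Q$. Let $q\ge2$ be a common multiple of the orders of those zeros of $Q$ that are roots of unity, and put $\nabla=1-S^q$. None of these depends on $M$. We need one observation.

\smallskip
\noindent(P) \emph{Let $h$ be an integer sequence on a window of length at least $(2J+1)^r+r$, with $|h_n|\le J\in\ZZ$. If $Q(S)h=0$ there, then $h$ is $q$-periodic there.}
\smallskip

To see this, extend $h$ to a real solution of the recurrence on $\ZZ$. Two blocks of $r$ consecutive entries in the window coincide. A block determines the solution in both directions, so the extension is periodic. Every $\zeta$ in its expansion satisfies $Q(\zeta^{-1})=0$, and hence $\zeta^q=1$.

Now let $\eta=\kappa M^{-\alpha}$ with a small constant $\kappa>0$. The unknown is the integer sequence $k=x+u-y$, which is bounded by $B=\lceil M\rceil+1$. The following steps are performed on a window around the origin of length $(2M)^{O(1)}$.

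\emph{Step 1: filtering.} Let $m$ be the least integer with $\sigma^mM<\frac14$. Then $\|Q^m\|_1\le(4M/\sigma)^\alpha$. For small $\kappa$, \eqref{eq:basic} gives $|Q^m(S)(x+u)|<\frac12$. Since $Q^m(S)k$ is an integer sequence, we can compute it:
\[
Q^m(S)k=[Q^m(S)y]^*-Q^m(S)y .
\]

\emph{Step 2: replacing $Q$ by $\nabla$.} For $j=0,\dots,m-1$ in turn, consider $g=\nabla^jQ^{m-j-1}(S)k$. We know $Q(S)g$, and
\[
|g_n|\le B_1:=B(2+\|Q\|_1)^m=(2M)^{O(1)}.
\]
Try all $(2B_1+1)^r$ initial blocks, until the recurrence $Q(S)g'=Q(S)g$ produces an integer sequence $g'$ bounded by $B_1$ on the window. One exists, namely $g$. By (P) with $J=2B_1$, we have $\nabla g'=\nabla g$. So $\nabla^{j+1}Q^{m-j-1}(S)k$ is now known, on a window shorter by at most $q$. After the last round we know $\nabla^mk$.

\emph{Step 3: summation.} This step follows~\cite{bkr17}. For $j\ge1$, the sequence $\nabla^{j+1}k$ determines $\nabla^jk$ up to an integer constant on each residue class modulo $q$. A sum of consecutive terms of $\nabla^jk$ along a class telescopes, and so has modulus at most $2^jB$. For a sum of more than $2^{j+1}B$ terms, only one value of the constant is consistent with this bound. Descending in $j$, we obtain $\nabla k$.

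\emph{Step 4: the periodic part.} For each out-of-band $q$th root of unity $\zeta$, let $\Pi_\zeta(z)=\frac1q\sum_{j=0}^{q-1}(\zeta z)^j$. Then $\|\Pi_\zeta\|_1=1$, and $(\Pi_\zeta^s(S)h)_0=\hat h(\zeta)$ for all $q$-periodic $h$ and all $s\ge1$. The response of $\Pi_\zeta$ has modulus bounded away from $1$ on a neighborhood of the band. Multiplying its $s$th power by a fixed smooth cutoff and using~\eqref{eq:cs}, we see that $\|\Pi_\zeta^s\|_\gamma$ decays exponentially in $s$. Choose $s=O(\log 2M)$ with $M\|\Pi^s_\zeta\|_\gamma\le\eta$ for all these $\zeta$.

Try all integer sequences $k'$ with $\nabla k'=\nabla k$ and $|k'_0|,\dots,|k'_{q-1}|\le B$. Output any one that satisfies
\[
|(\Pi_\zeta^s(S)(y+k'))_0|\le2\eta\quad\text{for all out-of-band }\zeta .
\]
By~\eqref{eq:basic}, $k$ passes this test. Hence the error $h=k-k'$ is a $q$-periodic integer sequence with
\begin{equation}\label{eq:h}
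|h_n|\le2B,\qquad|\hat h(\zeta)|\le4\eta\ \text{ for out-of-band }\zeta .
\end{equation}

These steps take $(2M)^{O(1)}$ arithmetic operations. Outside the window, we continue $k'$ by the recurrence $\nabla Q^m(S)k'=\nabla Q^m(S)k$, whose right side is supplied by Step~1. This keeps $h$ periodic and costs $O(\log2M)$ operations per sample.

Two tasks remain:
\begin{enumerate}
\item to show that~\eqref{eq:h} forces $h\in\cL$;
\item to construct $Q$, which will be possible because $\alpha>\beta$.
\end{enumerate}

\subsection{Background on roots of unity}

We will use Minkowski's theorem: a compact symmetric convex set in $\RR^N$, whose volume is at least $2^N$ times the covolume of a lattice, contains a nonzero point of that lattice.

Counting the in-band $n$th roots of unity gives $\sum_{d\mid n}a_d=2\lfloor\gamma n\rfloor+1$. By M\"obius inversion,
\begin{equation}\label{eq:ed}
e_d:=a_d-2\gamma\varphi(d)=\sum_{n\mid d}\mu(d/n)\big(1-2\{\gamma n\}\big),
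\end{equation}
where $\{\cdot\}$ is the fractional part. In particular $|e_d|\le2^{\nu(d)}$, where $\nu(d)$ is the number of distinct primes dividing $d$.

\begin{proposition}\label{prop:alpha}
For every $\gamma\in(0,\frac12)$, the set $\cD$ is finite, the maximum in~\eqref{eq:alpha} is attained, and $\alpha>\beta$.
\end{proposition}
\begin{proof}
Since $2^{\nu(d)}=d^{o(1)}$ and $\varphi(d)=d^{1-o(1)}$, we have $a_d/\varphi(d)\to2\gamma<1$. So $\cD$ is finite, and the ratios in~\eqref{eq:alpha} tend to $\beta$. It suffices to find infinitely many $d$ with $e_d>0$. For a prime $p$, \eqref{eq:ed} reads
\[
e_{p^j}=2\big(\{\gamma p^{j-1}\}-\{\gamma p^j\}\big).
\]
For $p=2$ this is positive whenever the $j$th binary digit of $\gamma$ is $1$. That settles the case where $\gamma$ is not a dyadic rational. If $\gamma$ is dyadic, the sequence $\{\gamma3^j\}$ is periodic. It is not constant, because $2\gamma\notin\ZZ$, and so it decreases infinitely often.
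\end{proof}

The set $\cD$ is easy to list. It contains $1$ and not $2$. For $d\ge3$, the largest $j<d/2$ coprime to $d$ is $(d-\theta_d)/2$, where $\theta_d=1$ for odd $d$, $\theta_d=2$ if $4\mid d$, and $\theta_d=4$ otherwise. So $d\in\cD$ exactly when $d\le\theta_d/(1-2\gamma)$. In particular, $\cL$ consists of constants if and only if $\gamma<\frac16$.

The exponent $\alpha$ is found by a finite search. For $\gamma=\frac18$, the bound on $e_d$ gives $a_d\le\varphi(d)/2$ unless $\varphi(d)<4\cdot2^{\nu(d)}$. Checking these $d$ gives $\alpha=1$, attained at $d=12$. As $\gamma\to0$,
\begin{equation}\label{eq:asym}
\alpha\sim2e^{\mathsf c}\,\gamma\log\log(1/\gamma),
\end{equation}
where $\mathsf c$ is Euler's constant. To see this, recall that $\max_{d\le X}d/\varphi(d)\sim e^{\mathsf c}\log\log X$, with primorials asymptotically extremal~\cite{hw}. For $2\le d\le\gamma^{-2}$ use $a_d\le2\gamma d$, and for larger $d$ use $e_d/\varphi(d)=o(\gamma)$. This gives the upper bound. For the lower bound, take the largest primorial below $\gamma^{-1/2}$, and let $d$ be its first multiple beyond $1/\gamma$. Then $d\sim1/\gamma$ and $a_d\ge2$.

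The next statement completes the first task and shows that the exponent cannot be improved.

\begin{proposition}\label{prop:galois}
(i) Let $h$ be a $q$-periodic integer sequence with $|h_n|\le J$, where $J\ge1$. If $|\hat h(\zeta)|<q^{-1}(qJ)^{-\alpha}$ for all out-of-band $\zeta$, then $h\in\cL$.

(ii) There are $\kappa,K>0$ such that for every $M\ge1$ some $x\in\cB_\gamma(M)$ has all its samples within $KM^{-\alpha}$ of integers, while $\|x-\ell\|_\infty\ge\kappa M$ for all $\ell\in\cL$.
\end{proposition}
\begin{proof}
(i) Let $d\mid q$ and $d\notin\cD$. As $\zeta$ runs over the primitive $d$th roots of unity, $q\hat h(\zeta)$ runs over the images of one element of $\ZZ[e^{2\pi i/d}]$ under the Galois group. The product of these numbers is an integer, of modulus less than
\[
(qJ)^{a_d}(qJ)^{-\alpha(\varphi(d)-a_d)}\le1 .
\]
So one of them vanishes, and then all of them do.

(ii) Let $d$ attain the maximum in~\eqref{eq:alpha}. Then $d\ge3$, because $\alpha>0$. Put $\zeta=e^{2\pi i/d}$. For $\xi\in\ZZ[\zeta]$ and $|j|<d/2$ coprime to $d$, let $\xi_j$ be the image of $\xi$ under $\zeta\mapsto\zeta^j$. The vectors $(\xi_j)_{j>0}$ form a full lattice in $\CC^{\varphi(d)/2}$, and $\xi_{-j}=\overline{\xi_j}$. Impose
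\[
|\xi_j|\le X\ \ (|j|\le\gamma d),\qquad|\xi_j|\le Y\ \ (|j|>\gamma d).
\]
This region has volume $\pi^{\varphi(d)/2}X^{a_d}Y^{\varphi(d)-a_d}$. By Minkowski's theorem there is a solution $\xi\ne0$ with $X=M/\varphi(d)$ and $Y$ a constant multiple of $M^{-\alpha}$. Let
\[
x(t)=\sum_{|j|\le\gamma d}\xi_je^{2\pi ijt/d}\in\cB_\gamma(M).
\]
The trace $\sum_j\xi_j\zeta^{jn}$ of $\xi\zeta^n$ is an integer, and it differs from $x(n)$ by at most $\varphi(d)Y$.

Since $\prod_j|\xi_j|\ge1$, some in-band $j$ has $|\xi_j|\ge Y^{-1/\alpha}\ge\kappa M$. No $\ell\in\cL$ contains the frequency $j/d$. Averaging $(x-\ell)e^{-2\pi ijt/d}$ over a common period gives $\|x-\ell\|_\infty\ge|\xi_j|$.
\end{proof}

\subsection{Choosing the Coefficients}\label{sec:coef}

The heuristic discussion in~\cite{ro19} uses a monic filter whose magnitude takes two values, one in the band and one outside. Against bounded noise we need such a filter in the $\ell^1$ norm. We obtain it by placing zeros at the two band edges. Let $\omega=e^{2\pi i\gamma}$ and $\tau\ge1$, and define, with principal branches,
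\begin{equation}\label{eq:C}
C(z)=(1-\omega z)^{1-i\tau}(1-\bar\omega z)^{1+i\tau},\qquad|z|<1 .
\end{equation}
This is a generating function of Meixner--Pollaczek polynomials. Its coefficients are real, $c_0=1$, and it is continuous on the closed disc.

For $0<\phi<2\pi$ we have $\arg(1-e^{i\phi})=(\phi-\pi)/2$. Consequently, on the unit circle,
\[
|C(z)|=|1-\omega z|\,|1-\bar\omega z|\,w(z),
\]
where $w=e^{-\pi(1-2\gamma)\tau}$ in the band and $w=e^{2\pi\gamma\tau}$ outside. Thus $|C|\le4w$. Differentiating~\eqref{eq:C} gives $|C'|\le4\sqrt{1+\tau^2}\,w\le4\sqrt2\,\tau w$.

Since $C$ vanishes at the band edges, both $C$ and its product with the indicator of the band are Lipschitz on the circle. Apply~\eqref{eq:cs} to each of them, and note that $48(1+\pi)<15^2$. We have proved the following.

\begin{proposition}\label{prop:real}
For every $\tau\ge1$, the real causal filter~\eqref{eq:C} has $c_0=1$ and
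\[
\|C\|_\gamma\le15\sqrt\tau\,e^{-\pi(1-2\gamma)\tau},\qquad
\|C\|_1\le15\sqrt\tau\,e^{2\pi\gamma\tau}.
\]
\end{proposition}

Let $b_0>\beta$. Taking $\tau$ large and truncating $C$ far enough, we get a real polynomial $P$ and a number $\lambda\in(0,1)$ with
\begin{equation}\label{eq:P}
P(0)=1,\qquad\|P\|_\gamma\le\lambda,\qquad\|P\|_1\le\lambda^{-b_0}.
\end{equation}
Integer coefficients cost nothing in the exponent. The argument is in the tradition of Fekete's construction of small integer polynomials~\cite{fekete}.

\begin{proposition}\label{prop:int}
For every $b>\beta$ there are $Q\in\ZZ[z]$ and $\sigma\in(0,1)$ with $Q(0)\ne0$, $\|Q\|_\gamma\le\sigma$ and $\|Q\|_1\le\sigma^{-b}$.
\end{proposition}
\begin{proof}
Take $P$ as in~\eqref{eq:P} with $\beta<b_0<b$. Let $L=\deg P$ and $N=\lceil m^2L\log_2(1/\lambda)\rceil$. Consider the map
\[
(U,V)\mapsto P^mU+z^NV,\qquad\deg U<N,\quad\deg V<mL,
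\]
into the real polynomials of degree less than $N+mL$. Its matrix is triangular with unit diagonal. Bound the coefficients of $U$ by $2$, and those of $V$ by $\lambda^m$. This box has volume $2^{N+mL}\,2^N\lambda^{m^2L}\ge2^{N+mL}$, so its image contains a nonzero $Q\in\ZZ[z]$. Then
\[
\|Q\|_\gamma\le(2N+mL)\lambda^m=:\sigma,\quad
\|Q\|_1\le(2N+mL)\lambda^{-b_0m}.
\]
Since $N=O(m^2)$, for large $m$ we have $\sigma<1$ and $\|Q\|_1\le\sigma^{-b}$. Finally, divide $Q$ by a power of $z$.
\end{proof}

Putting the pieces together gives the main result.

\begin{theorem}\label{thm:bounded}
Fix $\gamma=WT_s\in(0,\frac12)$, and let $\alpha$ be as in~\eqref{eq:alpha}. There are $\kappa,K>0$, depending only on $\gamma$, such that the following hold for all $A\ge\Delta>0$.
\begin{enumerate}
\item If $\eta\le\kappa\Delta(\Delta/A)^\alpha$, then for every $x\in\cB_W(A)$ the scheme of Section~\ref{sec:recipe} recovers $\{x_n+u_n\}$ from~\eqref{eq:model} up to an element of $\Delta\cL$. It thereby recovers $x(t)$ up to that element and a uniform error of at most $K\eta$.
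\item If $\eta\ge K\Delta(\Delta/A)^\alpha$, then some $x\in\cB_W(A)$, at uniform distance at least $\kappa A$ from $\Delta\cL$, can produce the same observations as the zero signal.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions~\ref{prop:alpha} and~\ref{prop:int} provide a filter satisfying~\eqref{eq:Q}. For small $\kappa$, \eqref{eq:h} and Proposition~\ref{prop:galois}(i), with $J=2B\le6M$, show that $h\in\cL$. The output is $y+k'=x+u-h$. Interpolate it with a Schwartz kernel whose transform equals $1$ on $[-\gamma,\gamma]$ and vanishes outside $(-\frac12,\frac12)$. This reproduces $x-h$ and amplifies the noise by at most a constant. Part 2 is Proposition~\ref{prop:galois}(ii).
\end{proof}

With $\eta=0$, every bounded bandlimited signal is recovered up to $\Delta\cL$ at any rate above the Nyquist rate. The only decaying element of $\cL$ is zero, so this contains the theorem of~\cite{ro19}.

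\section{Decaying signals}\label{sec:decay}

We now allow any separated sampling set $\Lambda$ with lower Beurling density
\[
D=\lim_{N\to\infty}\ \min_{|I|=N}\frac{\#(\Lambda\cap I)}{N}>2W,
\]
where $I$ runs over intervals, and we put $\gamma=W/D$. Constants may depend on $W$ and $\Lambda$. Beurling's sampling theorem~\cite{beurling} states that there is $K_0$ with $\|x\|_\infty\le K_0\sup_\Lambda|x|$ for every bounded $x$ with spectrum in $[-W,W]$.

\begin{definition}
The \emph{tolerance} of a class of decaying signals is the supremum of those $\eta$ for which the observations~\eqref{eq:model} on $\Lambda$ always determine the unfolded values $v_n=x_n+u_n$.
\end{definition}

\subsection{Prediction}\label{sec:pred}

We use the sequential decoder of~\cite{ro19}. Suppose that $\eta<\frac12$, and that each $v_n$ is within less than $\frac12$ of a known linear combination $p_n$ of finitely many earlier values. Then $v_n=p_n+[y_n-p_n]^*$. For a decaying signal $v_n=y_n$ in the remote past, so all the $v_n$ are determined.

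For uniform sampling, use Proposition~\ref{prop:real} with $e^{\pi\tau}=M/\eta$. The right side of~\eqref{eq:basic} is at most $30\sqrt\tau\,M^{2\gamma}\eta^{1-2\gamma}$. If this is less than $\frac12$, then $\eta<\frac12$, and a long enough truncation of $C$ gives the required predictor. In the original units, it suffices that $A\ge e^\pi\eta$ and
\begin{equation}\label{eq:explicit}
34\sqrt{\log(A/\eta)}\;A^{2\gamma}\eta^{1-2\gamma}\le\Delta .
\end{equation}

For general $\Lambda$ we move the taps of the filter to the sampling points.

\begin{proposition}\label{prop:nonuni}
Let $b>\beta$, and let $M$ be large. For each $t_0\in\Lambda$ there are earlier points $t_1,\dots,t_L\in\Lambda$, with $L=O(\log M)$, and real weights $w_0=1,w_1,\dots,w_L$, such that $\sum|w_j|\le M^b$ and
\[
\Big|\sum_jw_jx(t_j)\Big|\le\tfrac14\quad\text{for all }x\in\cB_W(M).
\]
\end{proposition}
\begin{proof}
Rescale time so that $D$ is slightly larger than $1$. We can then fix $\gamma'\in(W,\frac12)$ and $b_0$ with $\frac{2\gamma'}{1-2\gamma'}<b_0<b$. Translate and reverse time, so that $t_0=0$ and the earlier points are positive. Let $\delta\le\frac12$ be a lower bound for the gaps of $\Lambda$.

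For some integer $H$, every half-open interval of length $H$ contains at least $H$ points of $\Lambda$. Choose $H$ points from each of $(0,H],(H,2H],\dots$. This gives $t_1<t_2<\cdots$ with $|t_j-j|\le H$.

Take $P$ from~\eqref{eq:P} for the band $\gamma'$. Let $c_0,\dots,c_L$ be the coefficients of $P^m$, so that $L=O(m)$. Put
\[
F(z)=\sum_{j=0}^L\frac{c_j}{z-j},\qquad G(z)=\prod_{j=1}^L\frac{z-j}{z-t_j}.
\]
Then $FG=\sum_{j=0}^Ld_j/(z-t_j)$ with real $d_j$, and
\[
d_0=\prod_{j=1}^L\frac{j}{t_j}\ge(eL)^{-H}.
\]
At distance at least $\delta/8$ from all the $t_j$, separation gives
\[
|G(z)|\le\exp\Big(H\sum_j|z-t_j|^{-1}\Big)\le m^{O(1)}.
\]
One of the circles about $t_j$ with radius $\delta/4$ or $\delta/2$ stays at distance at least $\delta/8$ from $\ZZ$. Integrating over it shows that $\sum|d_j|\le m^{O(1)}\lambda^{-b_0m}$.

Let $g(z)=x(z)\sinc(2(\gamma'-W)z)$. This entire function has spectrum in $[-\gamma',\gamma']$, and its $L^2$ norm on the lines $\operatorname{Im}z=\pm1$ is $O(M)$. By the residue theorem,
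\[
\sum_jd_jg(t_j)=\frac1{2\pi i}\Big(\int_{\operatorname{Im}z=-1}-\int_{\operatorname{Im}z=1}\Big)gFG\,dz .
\]
Write $c=a+a'$, where $\|a\|_1\le2\lambda^m$ and the response $\Phi$ of $a'$ vanishes on $[-\gamma',\gamma']$. Split $F=F_a+F_{a'}$ accordingly. For $\operatorname{Im}z>0$,
\[
F_{a'}(z)=\sum_{j\in\ZZ}\frac{a'_j}{z-j}=-2\pi i\int_{\gamma'}^\infty\Phi(f)e^{2\pi ifz}\,df .
\]
So $e^{-2\pi i\gamma'z}F_{a'}$ and $e^{2\pi i\gamma'z}g$ both belong to the Hardy space $H^2$ of the half-plane $\operatorname{Im}z>1$, where $G$ is bounded and analytic. Thus $gF_{a'}G$ lies in $H^1$, and its integral over the boundary line is zero. The lower line is treated in the same way. By Cauchy--Schwarz, the contribution of $F_a$ is at most $m^{O(1)}\lambda^mM$.

Set $w_j=d_j\sinc(2(\gamma'-W)t_j)/d_0$. We have shown that
\[
\Big|\sum w_jx(t_j)\Big|\le m^{O(1)}\lambda^mM,\quad\sum|w_j|\le m^{O(1)}\lambda^{-b_0m},
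\]
uniformly in $t_0$. A choice of $m$ with $\lambda^{-m}=M^{1+o(1)}$ makes the first bound at most $\frac14$, and the second is then $M^{b_0+o(1)}$.
\end{proof}

\subsection{Counting}\label{sec:count}

To see that the exponent $\beta$ is optimal, we compare the number of signals with the number of distinguishable observations. Let $\eta\le1$, fix a small $\epsilon>0$, and put $W'=(1-\epsilon)W$. Multiplying $\sinc(2W't)$ by a suitable function, we get a real Schwartz function $\psi$ with spectrum in $[-W,W]$, such that $\psi(0)=1$ and $\psi(j/2W')=0$ for integers $j\ne0$.

For every large $N$, some interval $I$ of length $N$ contains $n\le(D+\epsilon)N$ points of $\Lambda$. Translate so that $I=[0,N]$. Let $\mathcal V$ be the span of the functions $\psi(t-j/2W')$ whose centers lie in $[\epsilon N,(1-\epsilon)N]$. Its dimension $J$ satisfies $J/n\ge2\gamma-O(\epsilon)$. The coefficients of $x\in\mathcal V$ are values of $x$. Hence, for every $p$ and all $t\notin I$,
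\begin{equation}\label{eq:tail}
|x(t)|\le K_{\epsilon,p}\,\|x\|_\infty\,N\,\big(N+\operatorname{dist}(t,I)\big)^{-p}.
\end{equation}
Take $N$ so large that this is at most $\eta/2$ whenever $\|x\|_\infty\le M$.

By comparison of volumes, the ball $\|x\|_\infty\le M$ in $\mathcal V$ contains at least $(M/2K_0\eta)^J$ signals at mutual distances greater than $2K_0\eta$. Cut $\RR/\ZZ$ into at most $2/\eta$ arcs of length at most $\eta$. If
\begin{equation}\label{eq:pigeon}
(M/2K_0\eta)^J>(2/\eta)^n,
\end{equation}
then two of these signals, $x$ and $x'$, have their samples in the same arcs at all points of $\Lambda\cap I$. So the samples of $x-x'$ on all of $\Lambda$ are within $\eta$ of an integer sequence $k$. Beurling's theorem shows that $k\ne0$. Thus $x$, with suitable noise, gives the same observations as $x'$, although the unfolded values differ by $k$.

We can now state the result for decaying signals. Recall from~\cite{ro19} the class $\cC_{W,E,T_0,\rho}$ of signals with spectrum in $[-W,W]$, energy at most $E$, and $|x(t)|\le|t|^{-\rho}$ for $|t|\ge T_0$.

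\begin{theorem}\label{thm:decay}
Let $\Lambda$ be separated, with density $D>2W$, and let $\gamma=W/D$. Let $\eta_0$ be the tolerance of $\cB_W^0(A)$, and put $M=A/\Delta\ge1$.
\begin{enumerate}
\item We have $\eta_0\le K\Delta M^{-\beta}$, and $\eta_0=\Delta M^{-\beta+o(1)}$ as $M\to\infty$.
\item For uniform sampling,
\[
\frac{\kappa\,\Delta M^{-\beta}}{(\log2M)^{1/(2-4\gamma)}}\le\eta_0\le K\Delta M^{-\beta}.
\]
\item For uniform sampling, the tolerance of each fixed class $\cC_{W,E,T_0,\rho}$ is $\Delta^{1/(1-2\gamma)+o(1)}$ as $\Delta\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $(M/2K_0\eta)^{2\gamma}>2/\eta$, then~\eqref{eq:pigeon} holds for small $\epsilon$ and large $N$. Since $\eta_0\le1$ trivially, this gives $\eta_0\le KM^{-\beta}$. The lower bounds in parts 1 and 2 follow from Proposition~\ref{prop:nonuni} and from~\eqref{eq:explicit}, respectively.

The class in part 3 lies in $\cB^0_W(\sqrt{2WE})$, and $1+\beta=1/(1-2\gamma)$, so part 2 gives the lower bound. For the upper bound, repeat the counting with $I=[0,N]$, $N=\lceil\Delta^{-\epsilon}\rceil$, and amplitude $A'=\kappa'N^{-\rho-1}$. By~\eqref{eq:tail}, for small $\kappa'$ and $\Delta$ all signals of this amplitude in $\mathcal V$ belong to the class. With $M=A'/\Delta$, condition~\eqref{eq:pigeon} holds at a normalized noise level $\eta=M^{-\beta+O(\epsilon)}$. The requirement on the tails is met by taking $p$ large in~\eqref{eq:tail}. In the original units the noise level is $\Delta^{1+\beta-O(\epsilon)}$, and $\epsilon$ is arbitrary.
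\end{proof}

The same construction extends the instability theorem of~\cite{rs26} to every separated $\Lambda$ with $D>2W$. Fix $\Delta=1$, and take $N=M^\epsilon$ and $\eta=M^{-\beta+O(\epsilon)}$ with $\epsilon$ small. By~\eqref{eq:tail}, the folded samples of $x-x'$ have $\ell^2$ norm $O(\eta\sqrt N)$, which tends to $0$ as $M\to\infty$. Yet $\|x-x'\|_\infty\ge\frac12$, so the energy of $x-x'$ stays bounded away from $0$.

\section{Discussion on Quantization Noise}

An $R$-bit uniform quantizer placed after the modulo operation produces~\eqref{eq:model} with $\eta=2^{-R-1}\Delta$. Once the samples are unfolded, the reconstruction error is $O(\eta)$, so $\Delta$ should be as small as unfolding allows. For decaying signals, \eqref{eq:explicit} then gives the error
\[
O\big(A\,R^{1/(4\gamma)}\,2^{-R/(2\gamma)}\big).
\]
By the entropy estimates of Kolmogorov and Tikhomirov~\cite{kt}, no encoder that spends $R$ bits per sample has a better exponent. A memoryless modulo quantizer therefore attains the optimal exponent in the worst case, at every rate above the Nyquist rate.

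For general bounded signals, Theorem~\ref{thm:bounded} gives the error $O(A\,2^{-R(1+1/\alpha)})$ modulo $\Delta\cL$, and this exponent is strictly worse. The loss comes entirely from Step~4, and a little side information removes it. Given $b>\beta$, run Steps 1--3 with the filter of Proposition~\ref{prop:int}. If $q$ consecutive values of $k$ are supplied, Step~4 is unnecessary. All bounded signals are then unfolded without ambiguity up to the noise level $\kappa\Delta(\Delta/A)^b$, and $q$ does not depend on $A/\Delta$.

Two points remain open. The threshold for bounded signals is determined up to constants, but for decaying signals our bounds differ by the logarithmic factor in Theorem~\ref{thm:decay}, and we do not know which one is correct. Also, the start-up cost of the decoder in Section~\ref{sec:recipe} is a polynomial in $A/\Delta$ whose degree depends on $\gamma$, and we have made no attempt to make it practical.

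\begin{thebibliography}{99}

\bibitem{ro19}
E.~Romanov and O.~Ordentlich, ``Above the Nyquist rate, modulo folding does not hurt,'' \emph{IEEE Signal Process. Lett.}, vol.~26, no.~8, 2019, arXiv:1903.12289.

\bibitem{bkr17}
A.~Bhandari, F.~Krahmer, and R.~Raskar, ``On unlimited sampling,'' in \emph{Proc. SampTA}, 2017, pp.~31--35.

\bibitem{bkr21}
A.~Bhandari, F.~Krahmer, and R.~Raskar, ``On unlimited sampling and reconstruction,'' \emph{IEEE Trans. Signal Process.}, vol.~69, 2021, arXiv:1905.03901.

\bibitem{bk19}
A.~Bhandari and F.~Krahmer, ``On identifiability in unlimited sampling,'' in \emph{Proc. SampTA}, 2019.

\bibitem{yan25}
W.~Yan, Z.~Li, L.~Gan, H.~Liu, and G.~Li, ``Difference-based recovery for modulo sampling: Tightened bounds and robustness guarantees,'' arXiv:2509.12971, 2025.

\bibitem{rs26}
J.~L. Romero and I.~Shafkulovska, ``Stability in unlimited sampling,'' arXiv:2603.24425, 2026.

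\bibitem{othsw18}
O.~Ordentlich, G.~Tabak, P.~K. Hanumolu, A.~C. Singer, and G.~W. Wornell, ``A modulo-based architecture for analog-to-digital conversion,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~12, no.~5, pp.~825--840, 2018.

\bibitem{bsw17}
A.~Borichev, M.~Sodin, and B.~Weiss, ``Spectra of stationary processes on $\ZZ$,'' arXiv:1701.03407, 2017.

\bibitem{zhang24}
Q.~Zhang, J.~Zhu, F.~Qu, Z.~Zhu, and D.~W. Soh, ``On the identifiability from modulo measurements under DFT sensing matrix,'' arXiv:2401.00194, 2024.

\bibitem{hw}
G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed. Oxford University Press, 2008.

\bibitem{fekete}
M.~Fekete, ``\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten,'' \emph{Math. Z.}, vol.~17, pp.~228--249, 1923.

\bibitem{beurling}
A.~Beurling, \emph{The Collected Works of Arne Beurling, Vol.~2: Harmonic Analysis}. Birkh\"auser, 1989.

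\bibitem{kt}
A.~N. Kolmogorov and V.~M. Tikhomirov, ``$\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces,'' \emph{Uspekhi Mat. Nauk}, vol.~14, no.~2, pp.~3--86, 1959.

\end{thebibliography}

\end{document}
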